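\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\bmc}{bmc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Birational models of surfaces through general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many very general points of $\PP^{3}$ lie on a surface of given degree and given birational type. For rational surfaces of degree $d \geq 4$ the answer is exactly $d^{2}+2d+3$. For surfaces of degree at most $d$ birational to a fixed surface $V$ it is $d^{2}/\irr(V)+O(d)$, where $\irr(V)$ is the degree of irrationality.
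\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex projective surface and let $\cM_{d}(V) \subset |\cO_{\PP^{3}}(d)|$ denote the set of integral surfaces of degree $d$ which are birational to $V$. This set is a countable union of subvarieties, and its dimension is the answer to an interpolation problem:
\begin{equation*}
\dim \cM_{d}(V) = \max \left\{ b \, \left| \, \begin{array}{c} b \textrm{ very general points of } \PP^{3} \\ \textrm{lie on a member of } \cM_{d}(V) \end{array} \right. \right\}.
\end{equation*}

The corresponding problem for curves is classical. A rational plane curve of degree $d$ passes through $3d-1$ general points, and the plane curves of degree $d$ and geometric genus $g$ depend on $3d+g-1$ parameters (see \cite{zariski82}). Much less is known for surfaces. Interpolation has been established for particular families, such as scrolls \cite{coskun06} and del Pezzo surfaces \cite{lp16}. But a surface of large degree can be made rational by imposing singularities in a great many ways, and these have not been classified. We are not aware of an earlier determination of $\dim \cM_{d}(V)$ for large $d$, even to leading order and even for $V = \PP^{2}$.

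In this paper we compute the leading term for every $V$, and the exact value when $V$ is rational. The following invariant is a birational version of the mobility count of \cite{delv11} and \cite{lehmann16}.

\begin{defn}
Let $V$ be a projective surface. The birational mobility count of $V$ in degree $d$ is
\begin{equation*}
\bmc_{V}(d) := \max_{e \leq d} \, \dim \cM_{e}(V).
\end{equation*}
\end{defn}

Recall that the degree of irrationality $\irr(V)$ is the least degree of a dominant rational map $V \dashrightarrow \PP^{2}$. Our main result says that it governs the growth of $\bmc_{V}$.

\begin{thrm} \label{mainthrm}
Let $V$ be a projective surface. Then as $d \to \infty$
\begin{equation*}
\bmc_{V}(d) = \frac{d^{2}}{\irr(V)} + O(d).
\end{equation*}
\end{thrm}

The usual deformation argument for plane curves does not give this. If $S \to X \subset \PP^{3}$ is a resolution and $L$ is the hyperplane class on $S$, that argument bounds the number of parameters by $h^{0}(K_{S}+4L)$. Combined with the bound on the genus of a plane curve, it yields only $2d^{2}+O(1)$, whatever the surface $V$.

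\begin{exmple}
For any fixed curve, the birational plane models of degree $d$ depend on $3d+O(1)$ parameters. Thus in dimension one the leading term carries no information about the curve.
\end{exmple}

\begin{exmple}
Let $V \subset \PP^{3}$ be a very general surface of degree $m \geq 5$. Then $\irr(V) = m-1$ by \cite{bcd14}, so that $\bmc_{V}(d) \sim d^{2}/(m-1)$. By contrast, the models of degree $d$ obtained by embedding $V$ and projecting generically depend on only $O(d)$ parameters.
\end{exmple}

\subsection{Rational surfaces}

A monoid is an integral surface of degree $d$ with a point of multiplicity $d-1$. Projection from this point shows that it is rational.

\begin{thrm} \label{rationalthrm}
For every $d \geq 4$ we have
\begin{equation*}
\dim \cM_{d}(\PP^{2}) = d^{2}+2d+3.
\end{equation*}
If $d \geq 5$, the general member of any irreducible family of rational surfaces of degree $d$ which has this dimension is a monoid.
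\end{thrm}

The restriction $d \geq 4$ is necessary, since cubic surfaces depend on $19$ parameters. Our methods are specific to surfaces and leave the following question open.

\begin{ques}
Let $n \geq 4$ and let $d$ be large. Do the monoids form the largest family of rational hypersurfaces of degree $d$ in $\PP^{n}$?
\end{ques}

\subsection{Congruences}

The upper bound in Theorem \ref{mainthrm} comes from a structure theorem. A model $X$ of $V$ can have on the order of $d^{2}$ parameters only if its minimal resolution has on the order of $d^{2}$ exceptional curves. Theorem \ref{structurethrm} shows that in this case there is a two-dimensional family of curves in $\PP^{3}$, of complexity independent of $d$, for which $X$ is a multisection of bounded degree. The largest families come from the lines through a point.

We find these curves by destabilizing the pullback of a tautological bundle. The use of Bogomolov's inequality to study linear series goes back to Reider and Lazarsfeld (\cite{reider88}, \cite{lazarsfeld97}), and \cite{moretti23} applies kernel bundles to the degree of irrationality. Our other main tool is the adjunction process of Castelnuovo and Enriques; see \cite{ls11} for a modern account for singular rational surfaces. A different question about birational models in $\PP^{3}$, the existence of normal ones, is studied in \cite{clm26}.

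\section{Background}

The ground field is $\CC$, and surfaces and threefolds are integral.

\subsection{Parameter counts}

We say that a collection of objects depends on at most $b$ parameters if its members all occur in countably many algebraic families of dimension at most $b$. Rational maps are parametrized by their graphs. Since $\CC$ is uncountable, if a variety is a countable union of subsets then one of them is Zariski dense.

Let $T \subset |\cO_{\PP^{3}}(d)|$ be an irreducible locally closed subset. Passing through a point of $\PP^{3}$ is a hyperplane condition, and no surface satisfies all of these conditions. Thus each general point lowers the dimensions of both $\overline{T}$ and $\overline{T} \setminus T$ by exactly one. It follows that $b$ general points lie on a member of $T$ if and only if $b \leq \dim T$. This justifies the formula at the beginning of the introduction.

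A collection is bounded if its members occur in a single family of finite type. We will apply constructions such as resolution and Stein factorization to the members of a bounded collection. By performing them over a geometric generic point, spreading out, and using Noetherian induction, we may always assume that the results again form a bounded collection.

\subsection{Curves}

Suppose that a smooth curve of genus $g$ has a map of degree $f$ to $\PP^{1}$ and a birational map onto a curve of degree $e$ in projective space. The Castelnuovo--Severi inequality gives
\begin{equation} \label{castsev}
g \leq (f-1)(e-1).
\end{equation}
We also need a classical refinement.

\begin{lem} \label{genusbound}
Let $C$ be a smooth curve of genus $g$ with a birational map onto a plane curve of degree $d$ and a map of degree $f \leq d$ to $\PP^{1}$. Then $2g \leq (f-1)(2d-2-f)$.
\end{lem}

\begin{proof}
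Let $L$ be the pullback of a line and let $F$ be a general fiber. The $f$ points of $F$ impose independent conditions on plane curves of degree $f-1$, hence on $|(f-1)L+iF|$ for every $i \geq 0$. By induction
\begin{equation*}
h^{0}((f-1)L+iF) \geq \frac{f(f+1)}{2} + if.
\end{equation*}
For large $i$ the left side equals $(f-1)d+if+1-g$.
\end{proof}

We use Clifford's theorem in the following form. If $D$ is effective of degree at most $2g-2$ then $h^{0}(D) \leq \frac{1}{2}\deg D + 1$. On a non-hyperelliptic curve equality holds only when $D$ is trivial or canonical. We also recall that a smooth plane curve of degree $d \geq 4$ is not hyperelliptic and has a unique $g^{2}_{d}$. See \cite{acgh85} for these facts.

\begin{lem} \label{sectionbound}
Let $S$ be a smooth projective surface and let $N$ be a basepoint free divisor with $N^{2}>0$. Then $h^{0}(N) \leq N^{2}+2$. If $G$ is any divisor with $G \cdot N = e \geq 0$, then
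\begin{equation*}
h^{0}(G) \leq \frac{e^{2}}{2N^{2}} + 2e+1.
\end{equation*}
\end{lem}

\begin{proof}
Filter $H^{0}(G)$ by order of vanishing along a smooth irreducible member of $|N|$. This gives $h^{0}(G) \leq \sum (e-iN^{2}+1)$, where $0 \leq i \leq e/N^{2}$. Both bounds follow.
\end{proof}

\subsection{Semistable sheaves}

The discriminant of a torsion-free sheaf $\cG$ of rank $r$ on a smooth projective surface is $\Delta(\cG) = c_{1}(\cG)^{2} - 2r \ch_{2}(\cG)$. Harder--Narasimhan filtrations exist for slope stability with respect to a nef and big divisor, and a semistable sheaf satisfies Bogomolov's inequality $\Delta(\cG) \geq 0$ (see \cite{gkp16}). The next improvement is a standard computation for sheaves on a blow-up (compare \cite{ny11}).

\begin{lem} \label{bogomolov}
Let $\rho: S \to S'$ be a composition of $m$ blow-ups of points on smooth projective surfaces, and let $E_{1},\ldots,E_{m}$ be the total transforms of the exceptional curves. Suppose that a torsion-free sheaf $\cG$ of rank $r$ is semistable with respect to the pullback of a nef and big divisor on $S'$. Then there are at most $\Delta(\cG)$ indices $i$ for which $r$ does not divide $c_{1}(\cG) \cdot E_{i}$.
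\end{lem}

\begin{proof}
We induct on $m$, the case $m=0$ being Bogomolov's inequality. Let $\rho_{1}$ be the first contraction, with exceptional curve $E_{1}$. Twisting by a multiple of $E_{1}$ changes neither the hypothesis nor the conclusion, so we may assume that $c_{1}(\cG) = \rho_{1}^{*}c+bE_{1}$ with $0 \leq b < r$. The sheaf $\cG' = \rho_{1*}\cG$ is torsion-free and semistable, with first Chern class $c$. By the Leray spectral sequence and Riemann--Roch,
\begin{equation*}
0 \geq \chi(\cG) - \chi(\cG') = \frac{b}{2} + \frac{\Delta(\cG') - \Delta(\cG) - b^{2}}{2r}.
\end{equation*}
Thus $\Delta(\cG) \geq \Delta(\cG') + b(r-b)$.
\end{proof}

\section{Basic properties}

\subsection{Lower bounds}

We first construct large families of models.

\begin{exmple} \label{monoids}
A monoid with its distinguished point at $(1:0:0:0)$ has an equation
\begin{equation*}
x_{0} G_{d-1}(x_{1},x_{2},x_{3}) = G_{d}(x_{1},x_{2},x_{3}).
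\end{equation*}
These equations have $(d+1)^{2}$ coefficients. For $d \geq 3$ the general such surface has only one singular point. Letting this point vary, we obtain an irreducible family of dimension $(d+1)^{2}-1+3 = d^{2}+2d+3$.
\end{exmple}

\begin{prop} \label{lowerbound}
Let $V$ be a projective surface. Then
\begin{equation*}
\bmc_{V}(d) \geq \frac{d^{2}}{\irr(V)} - O(d).
\end{equation*}
\end{prop}

\begin{proof}
Set $n = \irr(V)$. We may assume that $V$ is smooth and has a morphism $\phi = (y_{1}:y_{2}:y_{3})$ of degree $n$ to $\PP^{2}$. Let $M = \phi^{*}\cO(1)$. For large $e$, choose general sections $s \in H^{0}(eM)$ and $s' \in H^{0}((e-1)M)$ and set
\begin{equation*}
\psi = (s : s'y_{1} : s'y_{2} : s'y_{3}).
\end{equation*}
The system $|eM|$ separates the points of a general fiber of $\phi$, so $\psi$ is birational onto its image. The base scheme of $\psi$ consists of $e(e-1)n$ reduced points. Hence the image has degree $e^{2}n - e(e-1)n = en$.

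Two such maps with the same image differ by a birational automorphism of $V$ over $\PP^{2}$, and there are finitely many of these. Moreover $\psi$ determines $(s,s')$ up to a scalar. Thus
\begin{equation*}
\dim \cM_{en}(V) \geq h^{0}(eM) + h^{0}((e-1)M) - 1 = ne^{2} + O(e).
\end{equation*}
Now take $e = \lfloor d/n \rfloor$.
\end{proof}

\subsection{Adjunction}

\begin{defn}
A polarized model of $V$ is a pair $(S,L)$, where $S$ is a smooth projective surface birational to $V$ and $L$ is a basepoint free divisor such that $L^{2}>0$ and $L \cdot E > 0$ for every $(-1)$-curve $E$. Its genus $g$ is the genus of a general member of $|L|$.
\end{defn}

Every generically finite map $V \dashrightarrow \PP^{R}$ is a morphism on some polarized model, with $L$ the pullback of a hyperplane. To see this, resolve the map and then contract $(-1)$-curves of degree zero until none are left. We write $K$ for the canonical class of $S$.

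\begin{lem} \label{adjunction}
Let $(S,L)$ be a polarized model. There is a sequence of contractions of $(-1)$-curves $\beta: S \to S_{0}$, with total exceptional divisors $E_{1},\ldots,E_{k}$ in order of contraction, and a number $\lambda \in (0,\infty]$ with the following properties. Set $L_{0} = \beta_{*}L$, $K_{0} = K_{S_{0}}$ and $a_{i} = L \cdot E_{i}$.
\begin{enumerate}
\item We have $1 \leq a_{1} \leq \ldots \leq a_{k} \leq \lambda$.
\item For every real $t$ with $0 \leq t \leq \lambda$, the following class is nef:
\begin{equation*}
P_{t} = \beta^{*}(L_{0}+tK_{0}) - \sum_{i} \max\{a_{i}-t,0\} E_{i}.
\end{equation*}
\item Either $K_{0}$ is nef and $\lambda = \infty$; or $S_{0} = \PP^{2}$ and $L_{0}$ has degree $3\lambda$; or $S_{0}$ is a $\PP^{1}$-bundle over a curve and $L_{0}$ has degree $2\lambda$ on the fibers.
\end{enumerate}
\end{lem}

\begin{proof}
This is the minimal model program with scaling. If $K$ is not nef, let $t$ be maximal such that $L+tK$ is nef. Since $L$ is big, the cone theorem provides a $K$-negative extremal ray on which $L+tK$ vanishes. If the ray is spanned by a $(-1)$-curve $E$ then $t = L \cdot E$. In this case we contract $E$ and repeat, noting that $L+tK$ descends to a nef class. Otherwise we stop and set $\lambda = t$. The successive values of $t$ are non-decreasing, and $a_{1} \geq 1$ by the definition of a polarized model.
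\end{proof}

We keep this notation for the rest of the paper. The function $t \mapsto P_{t}^{2}$ has continuous derivative $2K \cdot P_{t}$. Away from the points $a_{i}$ its second derivative is $2(K_{0}^{2} - \#\{i \mid a_{i}>t\})$. Thus for $0 \leq s \leq t \leq \lambda$ we have
\begin{equation} \label{taylor}
0 \leq P_{t}^{2} \leq P_{s}^{2} + 2(t-s)K \cdot P_{s} + (t-s)^{2}\left( K_{0}^{2} - \#\{i \mid a_{i} \geq t\} \right).
\end{equation}

\begin{cor} \label{fewlarge}
There is a constant $c_{V}$ such that, for every polarized model of $V$ of genus $g$ and every $t \geq 1$,
\begin{equation*}
\#\{i \mid a_{i} \geq t\} \leq \frac{4g}{t} + c_{V}.
\end{equation*}
In particular $k \leq 4g+c_{V}$.
\end{cor}

\begin{proof}
Let $c_{V} \geq 0$ bound $K_{0}^{2}$. There is nothing to prove if $t > \lambda$. Otherwise apply \eqref{taylor} with $s=0$, using $L^{2}+2tK \cdot L \leq 2t(L^{2} + K \cdot L) \leq 4tg$.
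\end{proof}

\begin{lem} \label{crudecount}
Consider the generically finite maps $V \dashrightarrow \PP^{R}$, up to birational automorphisms of $V$, which have a polarized model with $L^{2} \leq e$ and at most $k$ contractions. They depend on at most $2k+(R+1)(e+2)+O(1)$ parameters, where the implied constant depends only on $V$.
\end{lem}

\begin{proof}
The surface $S_{0}$ is the minimal model of $V$, or $\PP^{2}$, or a $\PP^{1}$-bundle over a fixed curve. In the last case it is the projectivization of an extension of a line bundle by $\cO$, where the degree of the line bundle is bounded above in terms of the genus. So $S_{0}$ always depends on $O(1)$ parameters. Each blow-up contributes two parameters and the line bundle $L$ contributes $q(V)$. Finally we choose $R+1$ sections of $L$, and $h^{0}(L) \leq e+2$ by Lemma \ref{sectionbound}.
\end{proof}

\section{Rational surfaces}

In this section we prove Theorem \ref{rationalthrm}. Let $X \subset \PP^{3}$ be a rational surface of degree $d \geq 4$, and let $\psi: S \to X$ be the birational morphism from a polarized model $(S,L)$. After a change of coordinates defined over $\mathbb{Q}$, the plane $x_{0}=0$ pulls back to a smooth connected curve $C$ of genus $g$, and $\psi$ restricts to the normalization $\eta: C \to D$ of an integral plane curve of degree $d$.

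Let $S_{1}$ be obtained from $S$ by performing only the $k_{1}$ contractions with $a_{i}=1$. Write $K_{1}$ and $L_{1}$ for the pushforwards of $K$ and $L$. Each contracted curve meets the image of $C$ transversally in one point, so we may regard $C$ as a smooth member of $|L_{1}|$. Set $L_{C} = \eta^{*}\cO(1)$ and
\begin{align*}
\delta &= \tfrac{1}{2}(d-1)(d-2) - g, & \gamma &= h^{0}(C,\eta^{*}T_{\PP^{2}}) - 8, \\
u &= -K_{1} \cdot (K_{1}+L_{1}), & \kappa &= K_{1} \cdot L_{1}, \\
\sigma &= h^{0}(C,K_{1}|_{C}) + h^{0}(C,K_{1}|_{C}+L_{C}).
\end{align*}
Since $L_{1}^{2} = d+k_{1}$, adjunction gives
\begin{equation} \label{kappa}
\kappa = 2g-2-d-k_{1}.
\end{equation}

\subsection{Counting parameters}

\begin{prop} \label{finecount}
Let $T \subset \cM_{d}(\PP^{2})$ be an irreducible locally closed subset. Then for a Zariski dense set of members $X \in T$ we have
\begin{equation*}
\dim T \leq (d^{2}+2d+3) - (2\delta-\gamma) - (6d-18-2u-\sigma).
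\end{equation*}
\end{prop}

\begin{proof}
For a dense set of members of $T$, the coordinates, the surface $S_{0}$, the class $L_{0}$, the $a_{i}$ and the invariants above are all the same. Each of these members is the image of a map given by a tuple $(S_{1},(s_{0}:\ldots:s_{3}))$. Here $S_{1}$ is an iterated blow-up of $S_{0}$ at $k-k_{1}$ points and $s_{i} \in H^{0}(S_{1},L_{1})$. Let $\mathcal{P}$ be a component of the closure of the set of all these tuples which dominates $T$.

The identity component of $\Aut(S_{0})$ acts on $\mathcal{P}$ without changing the image surface. The stabilizer of one of our tuples is trivial, because the corresponding map is birational. Thus $\dim T \leq \dim \mathcal{P} - \dim \Aut(S_{0})$. We bound $\dim \mathcal{P}$ by choosing the data in four steps.

First, the choice of $S_{1}$ contributes $2(k-k_{1})$ parameters. The group $\Aut(S_{0})$ has dimension $8$ if $S_{0} = \PP^{2}$ and at least $6$ otherwise, so
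\begin{equation*}
2(k-k_{1}) - \dim \Aut(S_{0}) \leq 10-2K_{1}^{2}.
\end{equation*}

Second, since $H^{1}(\cO_{S_{1}}) = 0$ and $L_{1}|_{C} = K_{C}-K_{1}|_{C}$, the choice of $C$ contributes at most
\begin{equation*}
h^{0}(C,L_{1}|_{C}) = g-1-\kappa+h^{0}(C,K_{1}|_{C}).
\end{equation*}

Third, the choice of $\eta: C \to \PP^{2}$ contributes at most $8+\gamma$, which is the dimension of the tangent space to the scheme of morphisms.

Fourth, we choose the sections. The restriction of $(s_{1},s_{2},s_{3})$ to $C$ is the product of $\eta^{*}(x_{1},x_{2},x_{3})$ with a section of $L_{1}|_{C}-L_{C}$, a line bundle of degree $k_{1}$. This restriction determines each of $s_{1},s_{2},s_{3}$ up to adding a multiple of $s_{0}$, and $C$ determines $s_{0}$ up to a scalar. After dividing by scalars, this step contributes at most
\begin{equation*}
h^{0}(C,L_{1}|_{C}-L_{C})+3 = k_{1}+4-g+h^{0}(C,K_{1}|_{C}+L_{C}).
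\end{equation*}

Adding these up and using \eqref{kappa}, we find
\begin{equation*}
\dim T \leq 21 - 2K_{1}^{2} - \kappa + k_{1} + \gamma + \sigma = 2g-d+19+\gamma+2u+\sigma.
\end{equation*}
To finish, substitute $2g = d^{2}-3d+2-2\delta$.
\end{proof}

It remains to show that the two correction terms are non-negative.

\begin{lem} \label{gammabound}
We have $\gamma \leq 2\delta$. If $d \geq 5$, equality holds only when $\delta = 0$.
\end{lem}

\begin{proof}
Since $d \geq 4$, the bundle $T_{\PP^{2}}(-d)$ has vanishing $H^{0}$ and $H^{1}$, so that $h^{0}(T_{\PP^{2}}|_{D}) = 8$. The cokernel of the inclusion $T_{\PP^{2}}|_{D} \to \eta_{*}\eta^{*}T_{\PP^{2}}$ has length $2\delta$. This proves the inequality.

If equality holds, the inclusion induces an isomorphism on $H^{1}$. By duality, every section of $\Omega_{\PP^{2}} \otimes \omega_{D} = \Omega_{\PP^{2}}(d-3)|_{D}$ lies in the subsheaf $\Omega_{\PP^{2}} \otimes \eta_{*}\omega_{C}$. For $d \geq 5$ the former sheaf is globally generated. Hence $\eta_{*}\omega_{C} = \omega_{D}$ and $\delta = 0$.
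\end{proof}

\subsection{Numerical bounds}

\begin{lem} \label{numerical}
We have
\begin{equation*}
u \leq 3d-9, \qquad 2u+\kappa \leq \tfrac{11}{2}d-20, \qquad 4u+\kappa < 11d-38.
\end{equation*}
If $d \geq 5$ and $u = 3d-9$, then $S_{1} = \PP^{2}$ and $L_{1}$ has degree $d$.
\end{lem}

\begin{proof}
By Lemma \ref{adjunction} we are in one of the following cases.
\begin{itemize}
\item[(A)] $\lambda \geq (d+1)/3$.
\item[(B)] $S_{0} = \PP^{2}$ and $L_{0}$ has degree $e \leq d$.
\item[(C)] $S_{0}$ is a $\PP^{1}$-bundle and $L_{0}$ has degree $f \leq (2d+1)/3$ on the fibers.
\end{itemize}
We always have $K_{0}^{2} \leq 9$ and $2g-2 \leq d(d-3)$. In case (C) we have $K_{0}^{2} = 8$, and Lemma \ref{genusbound} gives $2g \leq (f-1)(2d-2-f)$.

We first bound $u$. If $\lambda \geq 1$ then $P_{1}$ is the pullback of $K_{1}+L_{1}$, so $K \cdot P_{1} = -u$ and $P_{1}^{2} = 2g-2-u$. By \eqref{taylor}, for $1 \leq t \leq \lambda$ we have
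\begin{equation} \label{ubound}
(2t-1)u \leq 2g-2+K_{0}^{2}(t-1)^{2} - P_{t}^{2}.
\end{equation}
In case (A) take $t = d/3$. The class $P_{t} - (1-t/\lambda)L - (t/\lambda)P_{\lambda}$ is effective, so the nef class $P_{t}$ is big and $P_{t}^{2}>0$. We obtain $u < 3d-9$. In case (B),
\begin{equation*}
u = 3(e-3) - \sum (a_{i}-1) \leq 3d-9,
\end{equation*}
with equality only if $e=d$ and $S_{1} = S_{0}$. In case (C) with $f=1$ we have $k=g=0$ and $u = d-6 < 3d-9$. In case (C) with $f \geq 2$, taking $t = f/2$ in \eqref{ubound} gives
\begin{equation*}
(f-1)u \leq 2g+2(f-1)(f-3), \qquad \textrm{so} \qquad u \leq 2d+f-8.
\end{equation*}
This is at most $3d-9$, and is strictly smaller when $d \geq 5$. We have proved both assertions about $u$.

Next set $y = 2u+\kappa$ and $x = 4u+\kappa = 2u+y$. If $\lambda<2$ then $S_{1} = S_{0}$ and $\kappa = -u-K_{0}^{2} \leq -u-8$. Thus $y \leq 3d-17$ and $x \leq 9d-35$, which suffices.

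Suppose that $\lambda \geq 2$. Then $P_{2}$ is the pullback of $2K_{1}+L_{1}$, so $K \cdot P_{2} = -y$ and $P_{2}^{2} = 2g-2-x$. By \eqref{kappa} we have $x = 2y-\kappa \geq 2y-(2g-2-d)$. Hence \eqref{taylor} gives, for $2 \leq t \leq \lambda$,
\begin{equation} \label{ybound}
(2t-2)y \leq 4g-4-d+K_{0}^{2}(t-2)^{2}.
\end{equation}
In case (A) with $d=4$, take $t=2$ to get $y \leq 2$. In case (A) with $d \geq 5$, take $t = (d+1)/3$ to get
\begin{equation} \label{yA}
y \leq \frac{9d^{2}-51d+75}{2d-4} = \frac{11}{2}d-20 - \frac{(2d-1)(d-5)}{2d-4}.
\end{equation}
In case (B) we have directly $y \leq 3(e-6) \leq 3d-18$. In case (C) we have $f \geq 4$, and taking $t = f/2$ in \eqref{ybound} gives
\begin{equation} \label{yC}
y \leq 4d-18+\frac{3d-4}{f-2}.
\end{equation}
In every case $y \leq \frac{11}{2}d-20$.

Finally we bound $x$. Since $P_{2}^{2} \geq 0$ we have $x \leq d(d-3)$, which is less than $11d-38$ for $4 \leq d \leq 10$. Let $d \geq 11$. In case (B) we have $x \leq 9d-36$. In case (C) with $f=4$ we have $u \leq 2d-4$, so $x \leq \frac{19}{2}d-28$. In the remaining cases $u \leq 3d-10$, while \eqref{yA} and \eqref{yC} give $y < 5d-18$. In every case $x < 11d-38$.
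\end{proof}

\begin{lem} \label{sigmabound}
We have $2u+\sigma \leq 6d-18$. If $d \geq 5$, $\delta = 0$ and equality holds, then $X$ is a monoid.
\end{lem}

\begin{proof}
The divisors $K_{1}|_{C}$ and $K_{1}|_{C}+L_{C}$ have degrees $\kappa$ and $\kappa+d$, which are at most $2g-2$ by \eqref{kappa}. If the first has a section then so does the second. We apply Clifford's theorem and Lemma \ref{numerical}.
\begin{enumerate}
\item If neither has a section, then $2u+\sigma = 2u \leq 6d-18$.
\item If only the second does, then $2u+\sigma \leq \frac{1}{2}(4u+\kappa+d)+1 < 6d-18$.
\item If both do, then $2u+\sigma \leq 2u+\kappa+\frac{d}{2}+2 \leq 6d-18$.
\end{enumerate}

Now suppose that $d \geq 5$, $\delta = 0$ and equality holds. Then $C$ is a smooth plane curve of degree $d$. In case (3), equality in Clifford's theorem forces $K_{1}|_{C}$ to be trivial and $K_{1}|_{C}+L_{C}$ to be canonical. This gives $d=4$, a contradiction.

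So we are in case (1) and $u = 3d-9$. By Lemma \ref{numerical}, $S_{1} = \PP^{2}$ and $C \subset S_{1}$ has degree $d$. The uniqueness of the $g^{2}_{d}$ shows that $\eta$ is given by the coordinates $y_{1},y_{2},y_{3}$ of $S_{1}$, suitably chosen. Every section of $L_{1}|_{C}-L_{C} = \cO_{C}(d-1)$ is the restriction of a form $G$ of degree $d-1$. Thus after a linear change of coordinates our map is $(s_{0}:y_{1}G:y_{2}G:y_{3}G)$. Its image is the monoid $x_{0}G(x_{1},x_{2},x_{3}) = s_{0}(x_{1},x_{2},x_{3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rationalthrm}]
The lower bound is Example \ref{monoids}. The upper bound follows from Proposition \ref{finecount} and Lemmas \ref{gammabound} and \ref{sigmabound}. If $d \geq 5$ and $T$ attains the bound, then equality holds in both lemmas for a dense set of members of $T$, and these members are monoids. Since the monoids form a constructible set, the general member of $T$ is a monoid.
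\end{proof}

\section{Congruences}

We return to an arbitrary surface $V$. The aim of this section is the upper bound in Theorem \ref{mainthrm}.

\begin{defn}
A congruence is a pair $(B,W)$, where $B \subset \PP^{R}$ is a projective surface and $W \subset B \times \PP^{3}$ is a projective threefold which dominates both factors and whose fibers over $B$ all have dimension one.
\end{defn}

\subsection{Models with many exceptional curves}

\begin{thrm} \label{structurethrm}
Let $V$ be a projective surface and let $\epsilon>0$. There is a bounded collection of congruences and a constant $c$ with the following property. Let $d$ be sufficiently large, let $X \in \cM_{d}(V)$, and let $\psi: S \to X$ be the birational morphism from a polarized model. Suppose that $k \geq \epsilon d^{2}$. Then there is a congruence $(B,W)$ in the collection and a dominant map $\phi: S \dashrightarrow B$ such that
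\begin{enumerate}
\item the image of $(\phi,\psi)$ is contained in $W$,
\item $\deg \phi \leq c$, and
\item the polarized model of $\phi$ has genus at most $cd$.
\end{enumerate}
\end{thrm}

\begin{proof}
Implied constants depend only on $V$ and $\epsilon$. Fix an integer $A \geq 8/\epsilon$ and let $m$ be the number of indices with $a_{i} \leq A$. Since $g \leq d^{2}/2$, Corollary \ref{fewlarge} shows that $m \geq \epsilon d^{2}/2$. Let $\rho: S \to S'$ be the composition of the first $m$ contractions, and set
\begin{equation*}
L' = \rho^{*}\rho_{*}L = L + \sum_{i \leq m} a_{i}E_{i}.
\end{equation*}
This class is nef and big, and $L' \cdot L = L'^{2}$.

Set $j = 4A$ and define a vector bundle $\cQ$ on $S$ by
\begin{equation*}
0 \to \cO_{S}(-jL) \to H^{0}(\cO_{\PP^{3}}(j))^{\vee} \otimes \cO_{S} \to \cQ \to 0.
\end{equation*}
It has $c_{1}(\cQ) = jL$ and $\ch_{2}(\cQ) = -j^{2}d/2$. The bundle $\cQ^{\vee}(jL)$ is the pullback of $\Omega(2)$ from a projective space, so it is globally generated. Hence $\cQ$ embeds in a direct sum of copies of $\cO_{S}(jL)$, and
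\begin{equation} \label{subsheaf}
\rk(\cF) jL - c_{1}(\cF) \textrm{ is effective for every subsheaf } \cF \subset \cQ.
\end{equation}

Let $0 = \cF_{0} \subset \ldots \subset \cF_{s} = \cQ$ be the Harder--Narasimhan filtration with respect to $L'$. Let $\cG_{p} = \cF_{p}/\cF_{p-1}$ have rank $r_{p}$, and set
\begin{equation*}
\mu_{p} = \frac{c_{1}(\cG_{p})}{r_{p}}, \qquad \tau_{p} = \frac{\mu_{p} \cdot L'}{L'^{2}}, \qquad \tau_{s+1} = 0.
\end{equation*}
By \eqref{subsheaf} and the global generation of $\cQ$ we have $j \geq \tau_{1} > \ldots > \tau_{s} \geq 0$. Also $\sum r_{p}\tau_{p} = j$.

\emph{Step 1: the basic inequality.} The class $\mu_{p}-\tau_{p}L$ is orthogonal to $L'$. By the Hodge index theorem its pushforward to $S'$ has non-positive square. Therefore
\begin{equation*}
\sum_{i \leq m} (\mu_{p} \cdot E_{i} - \tau_{p}a_{i})^{2} \leq -(\mu_{p}-\tau_{p}L)^{2} \leq 2\tau_{p} \, \mu_{p} \cdot L - \mu_{p}^{2}.
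\end{equation*}
Additivity of $\ch_{2}$ gives $\sum r_{p}\mu_{p}^{2} = \sum \Delta(\cG_{p})/r_{p} - j^{2}d$. Multiplying the inequality by $r_{p}$ and summing by parts, we obtain
\begin{multline} \label{basicineq}
\sum_{p} \frac{\Delta(\cG_{p})}{r_{p}} + \sum_{p} \sum_{i \leq m} r_{p}(\mu_{p} \cdot E_{i} - \tau_{p}a_{i})^{2} \\
\leq j^{2}d + 2\sum_{p} (\tau_{p}-\tau_{p+1}) \, c_{1}(\cF_{p}) \cdot L.
\end{multline}
Every term on the left is non-negative. By \eqref{subsheaf}, each of the boundedly many terms on the right is bounded above by $O(d)$. It follows that the left side is $O(d)$, and that every term on the right is $O(d)$ in absolute value.

\emph{Step 2: a gap in the slopes.} Call an index $i \leq m$ good if for every $p$
\begin{equation*}
\mu_{p} \cdot E_{i} \in \mathbb{Z} \qquad \textrm{and} \qquad |\mu_{p} \cdot E_{i} - \tau_{p}a_{i}| < \frac{1}{4A}.
\end{equation*}
By Step 1 and Lemma \ref{bogomolov}, only $O(d)$ indices fail to be good. So there are at least $\epsilon d^{2}/4$ good indices.

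Fix one of them. If $\mu_{p} \cdot E_{i} = 0$ then $\tau_{p} < 1/(4A)$. Otherwise $\mu_{p} \cdot E_{i} \geq 1$ and $\tau_{p} > 3/(4A)$. The second possibility occurs for some $p$, because $c_{1}(\cQ) \cdot E_{i}>0$. Let $b$ be the largest such $p$. From $\sum r_{p}\tau_{p} = j$ we get
\begin{equation*}
\rk(\cF_{b}) < 2Aj < \binom{j+2}{2} \leq \rk(\cQ).
\end{equation*}
In particular $b<s$. Set $M = c_{1}(\cQ/\cF_{b})$. Since $\tau_{b}-\tau_{b+1} > 1/(2A)$, Step 1 shows that
\begin{equation*}
M \cdot L = jd - c_{1}(\cF_{b}) \cdot L = O(d).
\end{equation*}
For $p>b$ and any good $i$, the integer $\mu_{p} \cdot E_{i}$ has absolute value less than $1/2$. Thus $M \cdot E_{i} = 0$ for all good $i$. The class $L'' = L+\sum_{i \textrm{ good}} a_{i}E_{i}$ satisfies $L''^{2} \geq \epsilon d^{2}/4$ and $M \cdot L'' = M \cdot L$. The Hodge index theorem now gives
\begin{equation*}
M^{2} \leq \frac{(M \cdot L)^{2}}{L''^{2}} = O(1).
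\end{equation*}

\emph{Step 3: the congruence.} The sheaf $\cQ/\cF_{b}$ is locally free away from a finite set. There the dual of its fiber at $x$ is a space of forms of degree $j$ vanishing at $\psi(x)$, of codimension $\rk(\cF_{b})+1$ in $H^{0}(\cO_{\PP^{3}}(j))$. This defines a rational map $\phi$ from $S$ to a Grassmannian. In the Pl\"ucker embedding, $\phi$ is given by a subsystem of $|M|$ with finite base locus. Let $B$ be the closure of its image, and set
\begin{equation*}
Z = \{ (I,y) \in B \times \PP^{3} \mid \textrm{every form in } I \textrm{ vanishes at } y \}.
\end{equation*}
A surface in $\PP^{3}$ imposes at least $\binom{j+2}{2}$ conditions on forms of degree $j$, and $\rk(\cF_{b})+1 < \binom{j+2}{2}$. So every fiber of $Z \to B$ has dimension at most one. Any curve in a fiber has degree at most $j^{2}$. The closure $\widehat{X}$ of the image of $(\phi,\psi)$ is a surface in $Z$ mapping birationally to $X$. In particular $\dim B \geq 1$.

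Suppose that $B$ is a curve. After resolving $\phi$ and taking the Stein factorization, we obtain a fibration over a curve of genus at most $q(V)$ whose general fiber has $L$-degree at most $j^{2}$. A general member of $|L|$ then has bounded gonality, so $g = O(d)$ by \eqref{castsev}. This contradicts $\epsilon d^{2} \leq k \leq 4g+c_{V}$.

Thus $B$ is a surface, and $\deg \phi \cdot \deg B \leq M^{2} = O(1)$. This proves (2) and shows that $B$ and $Z$ are bounded. Let $W$ be a component of $Z$ containing $\widehat{X}$. Its image in $\PP^{3}$ has bounded degree and contains $X$, so for large $d$ it is all of $\PP^{3}$. Hence $W$ is a threefold and $(B,W)$ is a congruence. This proves (1).

Finally, consider a general member of the linear system defining $\phi$. Its normalization has a map of degree at most $M^{2}$ to $\PP^{1}$, and $\psi$ maps it birationally onto a curve of degree $M \cdot L$. So (3) follows from \eqref{castsev}.
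\end{proof}

\subsection{Multisections}

We next count the ways of lifting a fixed map $\phi$ to $W$.

\begin{prop} \label{liftcount}
Fix a projective surface $V$, a bounded collection of congruences, and a constant $c$. Let $d$ be sufficiently large, let $(B,W)$ belong to the collection, and let $\phi: V \dashrightarrow B$ be a dominant map of degree at most $c$ whose polarized model has genus at most $cd$. Consider the lifts $\alpha: V \dashrightarrow W$ of $\phi$ whose composition with $W \to \PP^{3}$ is birational onto a surface of degree $d$. They depend on at most
\begin{equation*}
\frac{d^{2}}{\irr(V)} + O(d)
\end{equation*}
parameters. The implied constant is independent of $(B,W)$ and $\phi$.
\end{prop}

\begin{proof}
Take the Stein factorization of a resolution of $W$ over $B$, and resolve again. For large $d$ the image of $\alpha$ is not contained in the locus where $W$ has been modified. Moreover $\phi$ has only finitely many lifts to the new base. Thus we may assume that $\pi: W \to B$ is a morphism of smooth projective varieties with connected fibers. The image in $\PP^{3}$ of each fiber still has dimension at most one. We may also assume that $V$ is smooth and that $\phi$ is a morphism.

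First suppose that the general fiber of $\pi$ has positive genus. Let $V^{\circ} \subset V$ be the preimage of the locus over which $\pi$ is smooth, and let $T$ be a smooth variety parametrizing distinct lifts. The smooth fibers contain no rational curves, so $T \times V^{\circ} \dashrightarrow W$ is a morphism. The same holds with $T$ replaced by the smooth projective model of any curve in $T$. If $\dim T \geq 2$, evaluation at a point of $V^{\circ}$ is constant along some curve in $T$. By the rigidity lemma all the lifts on this curve coincide, a contradiction. So $\dim T \leq 1$, and from now on we assume that the general fiber is $\PP^{1}$.

\emph{Step 1: a polarization on $B$.} Let $H$ be the pullback to $W$ of a plane. For a general line $\ell \subset \PP^{3}$, the preimage $\widetilde{\ell} \subset W$ is a smooth irreducible curve of class $H^{2}$. The divisors $\pi_{*}\widetilde{\ell}$ lie in one linear system $|N|$. A general line misses the image of any given fiber, so $|N|$ is basepoint free.

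Since $W \to \PP^{3}$ is generically finite, $H^{2}$ has positive intersection with every non-zero basepoint free divisor. Applying this to the pullback of a very ample divisor gives $N \neq 0$. Applying it again gives $N^{2} = \pi^{*}N \cdot H^{2}>0$. A general net in $|N|$ defines a map $B \to \PP^{2}$ of degree $N^{2}$, so
\begin{equation} \label{irrbound}
n := \deg \phi \cdot N^{2} \geq \irr(V).
\end{equation}

\emph{Step 2: a bisection.} The generic fiber of $\pi$ is a conic over $\CC(B)$, and hence a double cover of a line. By Hilbert's irreducibility theorem it has closed points of degree two with infinitely many non-isomorphic residue fields. Choose more than $c$ such points, with pairwise non-isomorphic residue fields, independently of $\phi$. The extension $\CC(V)/\CC(B)$ has fewer than $c$ quadratic subextensions. So the closure $\Sigma \subset W$ of one of our points has the property that $\CC(V) \otimes_{\CC(B)} \CC(\Sigma)$ is a field. Note that $\Sigma$ belongs to a bounded collection.

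Let $\widehat{X}$ be the closure of the image of a lift $\alpha$. We claim that
\begin{equation} \label{height}
\widehat{X} \cdot \Sigma \cdot \pi^{*}N \leq 2d+O(1).
\end{equation}
The map $\pi$ is flat away from finitely many points of $B$, and $\widehat{X}$ contains only finitely many curves contracted by $\pi$. For general $\ell$, the curve $\pi(\widetilde{\ell})$ avoids these points and the images of these curves. Let $Y$ be a resolution of $\widetilde{\ell} \times_{B} W$ and let $h: Y \to W$ be the induced map. Then $Y$ is ruled over $\widetilde{\ell}$, with fiber class $F$ and a tautological section $\Theta$. We have $h_{*}Y = \pi^{*}N$ and $h_{*}\Theta = \widetilde{\ell}$.

The divisor $h^{*}\Sigma - 2\Theta$ has degree zero on $F$, so it is linearly equivalent to a divisor supported in fibers. By boundedness there is a constant $c'$ such that $c'F+2\Theta-h^{*}\Sigma$ is numerically equivalent to an effective divisor supported in fibers. By our choice of $\ell$, the class $h^{*}\widehat{X}$ has non-negative degree on every curve in a fiber. Therefore
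\begin{equation*}
\widehat{X} \cdot \Sigma \cdot \pi^{*}N = h^{*}\widehat{X} \cdot h^{*}\Sigma \leq h^{*}\widehat{X} \cdot (2\Theta+c'F) = 2d+c'\deg \phi,
\end{equation*}
which proves \eqref{height}.

\emph{Step 3: encoding a lift by a divisor.} Over $\CC(\Sigma)$ our point of degree two splits into two conjugate rational points. Choose a coordinate $z$ on the conic with its pole at one and its zero at the other. There is a dense open set $U \subset B$ over which $\Sigma_{U} \to U$ is finite \'etale and $z$ identifies $W \times_{B} \Sigma_{U}$ with $\PP^{1} \times \Sigma_{U}$. Let $\widetilde{V}$ be a smooth projective compactification of $\widetilde{V}_{U} = V \times_{B} \Sigma_{U}$ which maps to $V$. It is irreducible by the choice of $\Sigma$. Let $\iota$ be the covering involution of $\widetilde{V}_{U}$.

A lift $\alpha$ determines, and is determined by, the non-zero rational function $z_{\alpha} = z \circ \alpha$ on $\widetilde{V}$. Let $\Gamma_{\alpha}$ be the closure of the divisor of poles of $z_{\alpha}$ on $\widetilde{V}_{U}$. The conjugate of $z$ is a unit times $1/z$, so on $\widetilde{V}_{U}$
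\begin{equation*}
\mathrm{div}(z_{\alpha}) = \iota^{*}\Gamma_{\alpha} - \Gamma_{\alpha}.
\end{equation*}
Thus $\Gamma_{\alpha}$ determines $z_{\alpha}$ up to a unit on $\widetilde{V}_{U}$. The group of units modulo constants is countable. Hence the lifts depend on at most one more parameter than the divisors $\Gamma_{\alpha}$.

Let $\widetilde{N}$ be the pullback of $N$ to $\widetilde{V}$. It is basepoint free and $\widetilde{N}^{2} = 2n$. Over $U$, the pushforward of $\Gamma_{\alpha}$ to $V$ agrees with the effective divisor $\alpha^{*}\Sigma$. Since $N$ is nef, \eqref{height} gives
\begin{equation*}
\Gamma_{\alpha} \cdot \widetilde{N} \leq \alpha^{*}\Sigma \cdot \phi^{*}N = \widehat{X} \cdot \Sigma \cdot \pi^{*}N \leq 2d+O(1).
\end{equation*}
By Lemma \ref{sectionbound} we have $h^{0}(\widetilde{V},\Gamma_{\alpha}) \leq d^{2}/n+O(d)$.

The linear equivalence class of $\Gamma_{\alpha}$ depends on at most $q(\widetilde{V})$ parameters. To bound this number, take a general hyperplane section of the original surface $B \subset \PP^{R}$. Its preimage in $V$ has genus at most $cd$. Its preimage in $\widetilde{V}$ is a double cover of that curve with $O(1)$ branch points, so it has genus $O(d)$. This last curve is nef and big, so its genus is at least $q(\widetilde{V})$ by Kawamata--Viehweg vanishing. Altogether the lifts depend on at most $d^{2}/n+O(d)$ parameters, and we conclude by \eqref{irrbound}.
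\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthrm}]
By Proposition \ref{lowerbound}, it suffices to bound $\dim \cM_{d}(V)$ from above for large $d$. Set $\epsilon = 1/(2\irr(V))$. By Lemma \ref{crudecount}, the members of $\cM_{d}(V)$ with $k < \epsilon d^{2}$ depend on at most $d^{2}/\irr(V)+O(d)$ parameters.

By Theorem \ref{structurethrm}, every other member is obtained by choosing a congruence $(B,W)$ from a bounded collection, a map $\phi: V \dashrightarrow B$ up to birational automorphisms of $V$, and a lift of $\phi$ to $W$. The congruence depends on $O(1)$ parameters. The polarized model of $\phi$ has bounded self-intersection and genus $O(d)$, so it has $O(d)$ contractions by Corollary \ref{fewlarge}. Hence $\phi$ depends on $O(d)$ parameters by Lemma \ref{crudecount}. For each choice of these data, the lift depends on at most $d^{2}/\irr(V)+O(d)$ parameters by Proposition \ref{liftcount}.
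\end{proof}

\end{document}
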